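\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}

\def\RR{{\mathbb R}} \def\TT{{\mathbb T}} \def\ZZ{{\mathbb Z}} \def\QQ{{\mathbb Q}}
\def\cW{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\lk}{lk}

\newtheorem*{mainteo}{Main Theorem}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{obs}[teo]{Remark}
\numberwithin{equation}{section}

\title[Linking and attractors in $\TT^3$]{A linking argument for partially hyperbolic diffeomorphisms of $\TT^3$ isotopic to Anosov}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Potrie's theorem that a partially hyperbolic diffeomorphism of $\TT^3$ isotopic to Anosov has exactly one quasi-attractor and one quasi-repeller. Two disjoint basins would contain linked loops in the universal cover, and sliding one loop along stable leaves would unlink them.
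\end{abstract}

\maketitle

\section{Introduction}

\subsection{Isotopy classes vs.\ number of attractors}

Partial hyperbolicity by itself puts no bound on the number of attractors, as one sees by multiplying an Anosov map of $\TT^2$ by a circle map that is close to the identity and has many sinks. The situation is different in the isotopy class of an Anosov automorphism of $\TT^3$, where Ma\~n\'e's robustly transitive example lives \cite{Mane}. Potrie showed in \cite{Pot} that every partially hyperbolic diffeomorphism in such a class has a single quasi-attractor and a single quasi-repeller. Similar results hold on non-toral nilmanifolds \cite{HP1} and for discretizations of transitive Anosov flows other than suspensions \cite{GM}.

The proof in \cite{Pot} starts from the structure theory of \cite{PotFol,HP1}: dynamical coherence, global product structure, and a description of the fibers of the semiconjugacy to the linear part. When the linear part has two contracting eigenvalues, this theory quickly gives uniqueness of the quasi-attractor. The quasi-repeller is the hard case. To treat it, unstable holonomy is turned into a non-resonant homeomorphism of $\TT^2$, and a theorem of \cite{PotRec} on such homeomorphisms is applied.

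The purpose of this note is to replace all this by one elementary argument. It treats attractors and repellers alike, and needs no center foliation, no semiconjugacy and no rotation theory.

It was also asked in \cite{Pot} whether these diffeomorphisms are chain-recurrent. Crovisier and Potrie \cite[Section 1]{CP} quote a separate work of theirs as proving this stronger property. We have not seen that proof, so we neither use it nor compare ours with it.

\subsection{Precise statement of the result}

Two chain-recurrent points of a homeomorphism $f$ belong to the same \emph{chain-recurrence class} if for every $\eps>0$ there are $\eps$-pseudo-orbits from each to the other. The classes are compact and pairwise disjoint. An \emph{attracting region} is a non-empty open set $U$, possibly the whole space, such that $f(\overline U)\subset U$. A \emph{quasi-attractor} is a class having a basis of neighborhoods made of attracting regions, and a \emph{quasi-repeller} is a quasi-attractor of $f^{-1}$. By Conley's theory \cite{Con}, every homeomorphism of a compact metric space has at least one of each.

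We call a $C^1$-diffeomorphism $f$ of $\TT^3$ \emph{partially hyperbolic} if $T\TT^3$ is the sum of continuous $Df$-invariant line bundles $E^s$, $E^c$, $E^u$ and, for some $n>0$, all unit vectors $v^\sigma\in E^\sigma(x)$ at any point $x$ satisfy
$$\|Df^n v^s\|<\|Df^n v^c\|<\|Df^n v^u\|,\qquad \|Df^n v^s\|<1<\|Df^n v^u\|.$$
It is \emph{isotopic to Anosov} if its action $A\in GL(3,\ZZ)$ on $\pi_1(\TT^3)=\ZZ^3$ has no eigenvalue on the unit circle.

\begin{mainteo}[Potrie \cite{Pot}]
A partially hyperbolic diffeomorphism of $\TT^3$ isotopic to Anosov has exactly one quasi-attractor and exactly one quasi-repeller.
\end{mainteo}

The idea is as follows. The basin of an attracting region, lifted to $\RR^3$, has a connected component that is periodic in three independent directions. Two disjoint sets of this kind always contain a pair of linked loops. But basins are saturated by stable leaves, and sliding along these leaves carries one loop far away from the other.

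The one global fact needed is that strong leaves escape uniformly in $\RR^3$ (Proposition \ref{P.escape}). This is known, and is among the facts taken as background in \cite{Pot}. To show that the structure theory is not hidden in it, we also derive it directly from the theorem of Burago and Ivanov on closed transversals.

Several ideas come from earlier work. Section \ref{S.regions} adapts \cite[Lemmas 3.1 and 3.2, Corollary 3.3]{Pot}, where the rank three property serves to estimate entropy. The closest precedent for the general plan is the work of Andersson and Gan \cite{AG} on conservative diffeomorphisms in this isotopy class. They force invariant open sets to meet by a topological argument that relies on a center-unstable foliation. Stable connections are also obtained from topological crossings in \cite{CPS,ACW,CP}. As far as we know, the linking argument and the short proof of Proposition \ref{P.escape} are new.

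\subsection{Organization of the paper}
Section \ref{S.prelim} fixes the notation and states the facts to be used. Section \ref{S.regions} describes basins, and Section \ref{S.unique} proves the Main Theorem. Section \ref{S.escape} contains the direct proof of Proposition \ref{P.escape}, and can be skipped by a reader content with the published one.

\section{Some preliminaries}\label{S.prelim}

\subsection{Standing notation}
From now on $f$ is as in the Main Theorem. Note that $f^{-1}$ satisfies the same hypotheses. Let $\pi:\RR^3\to\TT^3$ be the projection and $\tilde f$ a lift of $f$, so that $\tilde f(x+\gamma)=\tilde f(x)+A\gamma$ for $\gamma\in\ZZ^3$. The isotopy class enters through the following standard fact.

\begin{lema}\label{L.irred}
A non-zero subgroup $\Gamma\subset\ZZ^3$ such that $A^k\Gamma\subset\Gamma$ for some $k\ge1$ has finite index.
\end{lema}

\begin{proof}
The characteristic polynomial of $A^k$ is a monic integer cubic with constant term $\pm1$, and neither $1$ nor $-1$ is a root. So it is irreducible over $\QQ$, and the invariant subspace spanned by $\Gamma$ is all of $\QQ^3$.
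\end{proof}

\subsection{Strong foliations}
The bundles $E^s$ and $E^u$ integrate uniquely to invariant foliations $\cW^s$ and $\cW^u$ whose leaves are immersed lines \cite{HPS}. Points on a leaf of $\cW^s$ are forward asymptotic, and points on a leaf of $\cW^u$ are backward asymptotic. Orient the lift of $E^s$ to $\RR^3$. Moving at unit speed along the lifted stable leaves defines a continuous flow $\varphi_t$ on $\RR^3$.

\begin{prop}\label{P.escape}
There are $a,b>0$ such that
$$|\varphi_t(x)-x|\ \ge\ at-b\qquad\text{for all }x\in\RR^3,\ t\ge0 .$$
\end{prop}

Applied to $f^{-1}$, this shows in particular that lifted unstable leaves are unbounded.

The proposition says that the lifted stable foliation is quasi-isometric. This is due to Potrie \cite{PotFol}, and to Brin, Burago and Ivanov \cite{BBI} in the absolutely partially hyperbolic case. See \cite[Theorem 3.5(iv)]{HP1}, together with the remark before \cite[Corollary 1.5]{HP1}. An independent proof is in Section \ref{S.escape}.

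\subsection{Linking numbers}
The linking number $\lk(\ell_1,\ell_2)$ of two continuous loops $\ell_1,\ell_2:S^1\to\RR^3$ with disjoint images is the degree of the map
$$S^1\times S^1\to S^2,\qquad(\theta_1,\theta_2)\mapsto\frac{\ell_1(\theta_1)-\ell_2(\theta_2)}{|\ell_1(\theta_1)-\ell_2(\theta_2)|}.$$
It is unchanged by homotopies during which the two loops stay disjoint; each loop may cross itself. It equals $\pm1$ for the Hopf link. It vanishes if a round ball contains $\ell_2$ and misses $\ell_1$, since $\ell_2$ can then be shrunk to a point.

\section{Basins of attracting regions}\label{S.regions}

Let $U$ be an attracting region, and put
$$B=\bigcup_{n\ge0}f^{-n}(U),\qquad K=\bigcap_{n\ge0}f^n(\overline U).$$
The \emph{basin} $B$ is open, $K$ is compact and non-empty, and both are $f$-invariant. Fix $\eps>0$ such that $U$ contains the $\eps$-neighborhood of $f(\overline U)$, and hence that of $K$.

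\begin{lema}\label{L.sat}
The set $B$ is a union of stable leaves, and $K$ is a union of unstable leaves.
\end{lema}

\begin{proof}
Let $x\in B$ and $y\in\cW^s(x)$. For large $n$ the point $f^n(y)$ is $\eps$-close to $f^n(x)\in f(\overline U)$, so $y\in B$. Let $x\in K$ and $y\in\cW^u(x)$. For all large $n$ the point $f^{-n}(y)$ is $\eps$-close to $K$, so $y\in f^n(U)$. Thus $y\in K$.
\end{proof}

\begin{lema}\label{L.periodic}
Some connected component $X$ of $\pi^{-1}(B)$ is invariant under translation by $N\ZZ^3$ for some integer $N\ge1$.
\end{lema}

\begin{proof}
Only finitely many components of $B$ meet the compact set $K$, and $f$ permutes them. Let $B_0$ be one of them, with $f^k(B_0)=B_0$ and $k\geq 1$. Let $X$ be a component of $\pi^{-1}(B_0)$, and let $\Gamma=\{\gamma\in\ZZ^3: X+\gamma=X\}$ be its stabilizer. The set $\tilde f^k(X)$ has stabilizer $A^k\Gamma$. It is also a component of $\pi^{-1}(B_0)$, hence an integer translate of $X$. So $A^k\Gamma=\Gamma$.

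By Lemma \ref{L.sat}, $X$ contains the $\eps$-neighborhood of a lifted unstable leaf. This leaf is unbounded and $\TT^3$ is compact, so the leaf has points $x,y$ with $|x+\gamma-y|<\eps$ for some $\gamma\in\ZZ^3\setminus\{0\}$. Then $x+\gamma$ lies in both components $X$ and $X+\gamma$, so $\gamma\in\Gamma$. By Lemma \ref{L.irred}, $\Gamma$ has finite index $N$, and it contains $N\ZZ^3$.
\end{proof}

\section{Linking and uniqueness of attractors}\label{S.unique}

The next lemma involves no dynamics.

\begin{lema}\label{L.link}
Let $X_1,X_2\subset\RR^3$ be disjoint non-empty path-connected sets, both invariant under $N\ZZ^3$. Then there are loops $\ell_1$ in $X_1$ and $\ell_2$ in $X_2$ with $\lk(\ell_1,\ell_2)=\pm1$.
\end{lema}

\begin{proof}
Fix $x_i\in X_i$ and, for each standard basis vector $e_j$, a path $c_{ij}:[0,1]\to X_i$ from $x_i$ to $x_i+Ne_j$. Let $D$ bound $|c_{ij}(t)-tNe_j|$ for all $i,j,t$. Given a closed polygon $\alpha$ made of edges of the cubical grid with vertices $N\ZZ^3$, replace each edge by the corresponding translate of $c_{ij}$ or of its reverse. This gives a loop $\ell$ in $X_i$ with $|\ell(\theta)-\alpha(\theta)|\le D$ for all $\theta$.

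Take a multiple $m$ of $N$ with $m>2D$, and let $\alpha_1,\alpha_2$ be the boundaries of the squares
$$[0,2m]\times[-m,m]\times\{0\}\qquad\text{and}\qquad[-m,m]\times\{0\}\times[-m,m].$$
They form a Hopf link and are at distance $m$ from each other. Let $\ell_i$ be the loop in $X_i$ obtained from $\alpha_i$. The straight-line homotopy from $\alpha_i$ to $\ell_i$ stays within $D$ of $\alpha_i$, so the two homotopies are disjoint. Hence $\lk(\ell_1,\ell_2)=\lk(\alpha_1,\alpha_2)=\pm1$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Suppose that $f$ has two quasi-attractors. They are disjoint compact sets, so they lie in disjoint attracting regions. These regions are forward invariant, so their basins are disjoint too. Lemma \ref{L.periodic} gives components $X_1,X_2$ of the lifted basins, invariant under a common lattice $N\ZZ^3$. They are open and connected, so Lemma \ref{L.link} gives loops $\ell_i$ in $X_i$ with $\lk(\ell_1,\ell_2)=\pm1$.

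By Lemma \ref{L.sat}, the loop $\varphi_t\circ\ell_1$ stays in $X_1$ for all $t$, and so never meets $\ell_2$. Therefore
$$\lk(\varphi_t\circ\ell_1,\ell_2)=\pm1\qquad\text{for all }t\ge0 .$$
Take a ball of radius $\rho$ containing $\ell_1$ and $\ell_2$. By Proposition \ref{P.escape}, the loop $\varphi_t\circ\ell_1$ misses this ball once $at-b>2\rho$. The linking number is then zero, a contradiction.

So there is exactly one quasi-attractor. The same statement for $f^{-1}$ gives exactly one quasi-repeller.
\end{proof}

\begin{obs}
For the products mentioned in the introduction, strong leaves escape uniformly, but the components of the lifted basins are slabs. It is Lemma \ref{L.periodic} that fails there.
\end{obs}

\section{Escape of strong leaves}\label{S.escape}

Here we prove Proposition \ref{P.escape} from the following result. Write $E^{cu}=E^c\oplus E^u$.

\begin{teo}[Burago--Ivanov {\cite[Section 2]{BI}}; see also {\cite[Section 5]{HP2}}]\label{T.BI}
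For a partially hyperbolic diffeomorphism of a closed $3$-manifold, no closed $C^1$ curve everywhere transverse to $E^{cu}$ is contractible.
\end{teo}

The proof has three steps. The first combines Novikov's study of the set reached by transversals \cite{Nov} with the absence of invariant tori in this isotopy class (compare \cite{PotFol}). The second uses a semigroup of deck transformations, in the spirit of \cite{BBI}. The third is a decomposition into cycles, as in the theory of cross sections \cite{Sch,Fried}.

The statement only concerns the foliation of $\RR^3$. So we may pass to the cover $\RR^3/2\ZZ^3$, on which every line bundle of $\TT^3$ becomes orientable, and replace $f$ by the square of a lift. After rescaling, we thus assume that $E^s$ is oriented on $\TT^3$ and that $Df$ preserves the orientation. The Lefschetz number $\det(I-A)$ is not zero, so $f$ has a fixed point $p$.

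Call a piecewise $C^1$ path \emph{positive} if all its one-sided velocities have positive $E^s$-component in the splitting $E^s\oplus E^{cu}$. Positivity is preserved by concatenation and by $f^{\pm1}$. Corners can be rounded, so by Theorem \ref{T.BI} there is no positive loop in $\RR^3$.

If $c:[0,1]\to\RR^3$ is positive, so is $c(t)+(1-t)v+tw$ for small vectors $v,w$. Thus the endpoints of a positive path can be moved slightly. By compactness of $\TT^3$ there is $\delta\in(0,1/2)$ such that
\begin{equation}\label{E.jump}
\begin{gathered}
\text{if }|y-x|<\delta\text{ and }|z-\varphi_1(x)|<\delta,\\
\text{then a positive path goes from $y$ to $z$.}
\end{gathered}
\end{equation}
In particular no half-orbit of $\varphi$ is bounded. Otherwise $\varphi_i(x)$ and $\varphi_j(x)$ would be $\delta$-close for some integers $i<j$, and \eqref{E.jump} would give a positive loop in $\RR^3$.

\begin{lema}\label{L.access}
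There is a positive path from any point of $\TT^3$ to any other.
\end{lema}

\begin{proof}
The set $P$ of endpoints of positive paths starting at $p$ is open, non-empty and $f$-invariant. Suppose that $z\in\partial P$. Take affine coordinates $(y,h)\in\RR^2\times\RR$ centered at $z$, with $E^{cu}(z)$ horizontal and $E^s(z)$ pointing up. Given $\kappa>0$, in a small convex neighborhood of $z$ every segment from $(y,h)$ to $(y',h')$ with $h'-h>\kappa|y'-y|$ is positive. If such a segment starts in $\overline P$, it ends in $P$. Hence, near $z$, the cone $h>\kappa|y|$ lies in $P$, the cone $h<-\kappa|y|$ misses $\overline P$, and $\partial P$ is the graph of a $\kappa$-Lipschitz function of $y$. Since $z$ and $\kappa$ are arbitrary and $E^{cu}$ is continuous, $\partial P$ is a closed $C^1$ surface tangent to $E^{cu}$.

A component $T$ of $\partial P$ is two-sided and carries the line field $E^u$, so it is a torus. It is fixed by an iterate of $f$, so by Lemma \ref{L.irred} the image of $\pi_1(T)$ in $\ZZ^3$, which has rank at most two, is zero. Then $T$ lifts to a compact surface in $\RR^3$ transverse to $\varphi$. The compact region bounded by this surface contains a half-orbit of $\varphi$, which is impossible.

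So $P=\TT^3$. Reversing the orientation of $E^s$ shows that there is also a positive path from every point to $p$.
\end{proof}

\begin{lema}\label{L.sum}
Let $\gamma_1,\dots,\gamma_r\in\ZZ^3$, $r\ge1$, be homology classes of positive loops in $\TT^3$, with repetitions allowed. Then $\gamma_1+\dots+\gamma_r\ne0$.
\end{lema}

\begin{proof}
The set $S$ of classes of positive loops through $p$ satisfies $S+S\subset S$, $AS\subset S$ and $0\notin S$. By Lemma \ref{L.access}, some positive loop through $p$ meets all the given loops. If $\sigma$ is its class, then $\sigma+\sum n_i\gamma_i\in S$ for all integers $n_i\ge0$.

Suppose that $\sum\gamma_i=0$. Then $\sigma+\ZZ\gamma_1\subset S$. Applying $A$ and $A^2$ and adding, we get $\tau+\Gamma\subset S$, where
$$\tau=\sigma+A\sigma+A^2\sigma,\qquad\Gamma=\ZZ\gamma_1+\ZZ A\gamma_1+\ZZ A^2\gamma_1 .$$
We have $\gamma_1\neq0$ by Theorem \ref{T.BI}, and $A\Gamma\subset\Gamma$ by the Cayley--Hamilton theorem. So $\Gamma$ has finite index $N$ by Lemma \ref{L.irred}. Then $S$ contains $\tau$ and $\tau-N\tau$, and therefore contains $(\tau-N\tau)+(N-1)\tau=0$, a contradiction.
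\end{proof}

\begin{proof}[Proof of Proposition \ref{P.escape}]
Choose an integer $q$ such that every point of $\RR^3$ is at distance less than $\delta$ from the grid $\frac1q\ZZ^3$. This grid projects to $m=q^3$ points of $\TT^3$. Let $F$ be the finite set of classes of positive loops that have norm at most $2m$. A vanishing convex combination of integer vectors can be taken with rational coefficients. So by Lemma \ref{L.sum} the convex hull of $F$ misses some ball of radius $\eta>0$ around the origin.

Given $x\in\RR^3$ and an integer $n\ge0$, choose grid points $x_0,\dots,x_n$ with $|x_j-\varphi_j(x)|<\delta$. Then $|x_{j+1}-x_j|\le2$, and by \eqref{E.jump} each step from $x_j$ to $x_{j+1}$ is realized by a positive path. Project this chain of paths to $\TT^3$. As long as it has at least $m$ steps, two of its first $m+1$ vertices coincide, and we cut out the loop between them. This loop has at most $m$ steps, so its class lies in $F$. Repeating the operation, we obtain
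$$x_n-x_0=\gamma_1+\dots+\gamma_r+w,\qquad\gamma_i\in F,\quad|w|\le2m,\quad r\ge\frac nm-1 .$$
Since $|\gamma_1+\dots+\gamma_r|\ge\eta r$, it follows that
$$|\varphi_n(x)-x|\ \ge\ \eta\Big(\frac nm-1\Big)-2m-1 .$$
The flow has unit speed, so the estimate extends to real times.
\end{proof}

\end{document}
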